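\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\W{\mathbb W}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Ent{\mathrm{Ent}}\def\div{\mathrm{div}}
\def\L{\mathscr L}\def\F{\mathscr F}\def\EE{\mathcal E}\def\N{\mathcal N}
\def\<{\langle}\def\>{\rangle}\def\nn{\nabla}\def\vv{\varepsilon}
\allowdisplaybreaks

\title{\bf Entropic Hypocoercivity for Stochastic Hamiltonian Systems with Arbitrary Kinetic Energy, with Applications to Nonlinear Kinetic Fokker--Planck Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract.} For the stochastic Hamiltonian system with energy $V_1(x)+V_2(y)$ and bounded $\nn^2V_1$, we prove that the log-Sobolev inequality for the Gibbs measure implies dimension-free exponential convergence in Wasserstein distance and in relative entropy. No convexity or Hessian bound is imposed on the kinetic energy $V_2$, and the generator need not be hypoelliptic. The entropy bound involves the Fisher information of the initial distribution, and an example shows that this term cannot be dropped. For particles with an analytic non-convex kinetic energy we remove it, by establishing a log-Harnack inequality uniform in the number of particles. As an application, exponential convergence is derived for nonlinear kinetic Fokker--Planck equations with distribution dependent transport, friction and noise.

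\section{Introduction}

A degenerate diffusion receives noise in only some of its components, and it can approach equilibrium only if the drift passes this noise on to the others. Relative entropy is a natural way to measure this effect, because dimension-free entropy estimates survive the mean field limit.

Qian, Ren and Wang \cite{QRW} recently estimated the entropy between two degenerate diffusions. They also pointed to a basic class of models for which the log-Harnack inequality and the exponential ergodicity in entropy were open: stochastic Hamiltonian systems with a nonlinear velocity field. This paper addresses both questions.

The model is the following. For the Hamiltonian $V_1(x)+V_2(y)$ on $\R^d\times\R^d$, the position $X_t$ and the momentum $Y_t$ solve
\begin{equation}\label{1.1}
\begin{cases}\d X_t=\nn V_2(Y_t)\d t,\\
\d Y_t=-\{\nn V_1(X_t)+\nn V_2(Y_t)\}\d t+\sqrt2\,\d W_t.\end{cases}
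\end{equation}
Let $P_t^*\nu$ be the law of $(X_t,Y_t)$ with initial distribution $\nu$. If $\mu_i:=\e^{-V_i}$ are probability densities, the Gibbs measure $\mu:=\mu_1\otimes\mu_2$ is invariant. We write $\mu(f)=\int f\d\mu$, denote the law of $\xi$ by $\L_\xi$, and let $\W_2$ be the quadratic Wasserstein distance. For $\nu=h\mu$, the relative entropy and the Fisher information are
$$\Ent(\nu|\mu):=\mu(h\log h),\qquad I(\nu|\mu):=\mu(|\nn h|^2/h).$$
They are set to $\infty$ when the density or its weak gradient does not exist.

For $V_2(y)=\frac12|y|^2$, Villani \cite{V} proved that a bound on $\nn^2V_1$ and the log-Sobolev inequality give
\begin{equation}\label{1.2}
\Ent(P_t^*\nu|\mu)\le c\,\e^{-\lambda t}I(\nu|\mu),\qquad t\ge0,
\end{equation}
with dimension-free constants. His commutator argument uses the positivity of $\nn^2V_2$; see \cite{Cal} for an extension to non-quadratic energies under curvature conditions. Sharp rates and much weaker conditions on $V_1$ have recently been obtained by Lu \cite{Lu} and by Li and Lu \cite{LL1,LL2,LL3}, always with Gaussian momentum.

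General kinetic energies are understood in $L^2(\mu)$. Using the method of Dolbeault, Mouhot and Schmeiser \cite{DMS}, Stoltz and Trstanova \cite{ST} proved exponential $L^2$-convergence even when $V_2$ is constant on an open set, so that hypoellipticity fails; see also \cite{BFLS}. Their constants depend on derivatives of $V_2$.

A second route to entropy decay goes through the log-Harnack inequality. It was developed for linear transport in \cite{GW,W17}, and for distribution dependent equations in \cite{RW,HW}. Nonlinear transport is allowed in \cite{WZ,QRW}, under a one-sided condition which keeps its Jacobian non-degenerate.

For \eqref{1.1}, our results read as follows. Assume that $\nn^2V_1$ is bounded, that $V_2\in C^2$ with $\mu_2(|\nn V_2|)<\infty$, and that $\mu_1,\mu_2$ satisfy the log-Sobolev inequality.
\begin{itemize}
\item By Theorem \ref{T2}, Villani's estimate \eqref{1.2} holds, and so does
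$$\W_2(P_t^*\nu,\mu)^2\le c\,\e^{-\lambda t}\Ent(\nu|\mu).$$
The constants depend only on $\|\nn^2V_1\|_\infty$ and the log-Sobolev constants. At $t=0$, \eqref{1.2} is the log-Sobolev inequality itself, so this hypothesis is also necessary.
\item By Proposition \ref{CE}, $I(\nu|\mu)$ in \eqref{1.2} cannot be replaced by $\Ent(\nu|\mu)$, even for a smooth convex $V_2$ with bounded Hessian. In the same example the log-Harnack inequality fails at all times.
\item Let $V_2=\sum_{i=1}^NU(y^i)$, where $U$ is analytic in a strip, has bounded Hessian there, and is uniformly convex at large distances. Then the log-Harnack inequality holds uniformly in $N$, although $\nn^2U$ may degenerate and change sign (Theorem \ref{T3}). Consequently,
$$\Ent(P_t^*\nu|\mu)\le c\,\e^{-\lambda t}\min\{\Ent(\nu|\mu),\W_2(\nu,\mu)^2\},\qquad t\ge1.$$
\end{itemize}
We make no attempt to optimize the constants.

Proposition \ref{CE} also shows that no functional equivalent to $\Ent$ or to $I$ can decay exponentially in general, so the usual modified entropies cannot prove \eqref{1.2}. We use a weaker functional. It is a weighted sum, over all small spatial scales, of Moreau envelopes of the entropy (the minimal values in the scheme of \cite{JKO}). Each envelope is almost non-increasing along the dynamics, and its dissipation controls the entropy located between two consecutive coarser scales.

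Several ingredients come from earlier work. Testing the equation against $\<y,\phi(x)\>$ and averaging in time goes back to \cite{DMS,AAMN}, and appears in entropic form in \cite{Lu,LL1}. Passing from a Stein type bound to a distance along a semigroup is in the spirit of \cite{LNP}. Comparing a process with a shifted copy is the principle behind \cite{GW,AC}. A different scale-by-scale argument, for Gaussian momentum, is given in \cite{LL2}.

Section 2 contains the basic estimate for controlled diffusions. It is applied to stochastic Hamiltonian systems in Section 3, and to distribution dependent ones in Section 4.

\section{Entropy estimate for controlled diffusion processes}

Let $W_t$ be a $d_2$-dimensional Brownian motion on $(\Omega,\F,(\F_t)_{t\ge0},\P)$. For a progressively measurable control $u_t$, consider the following SDE for $Z_t=(X_t,Y_t)\in\R^{d_1}\times\R^{d_2}$:
\begin{equation}\label{E}
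\begin{cases}\d X_t=B\nn V_2(Y_t)\d t,\\
\d Y_t=\{u_t-B^*\nn V_1(X_t)-a(t)\nn V_2(Y_t)\}\d t+\sqrt{2a(t)}\,\d W_t.\end{cases}
\end{equation}
We assume that the following conditions hold for some constant $K\ge1$.
\begin{enumerate}
\item[$(A_1)$] For $i=1,2$, $V_i\in C^2(\R^{d_i})$ and $\mu_i:=\e^{-V_i}$ is a probability density such that $\Ent(\cdot|\mu_i)\le KI(\cdot|\mu_i)$. Moreover, $\mu_2(|\nn V_2|)<\infty$.
\item[$(A_2)$] $\|\nn^2V_1\|_\infty\le K$. The $d_1\times d_2$ matrix $B$ and the measurable family of symmetric matrices $a(t)$ satisfy $K^{-1}\le BB^*\le K$ and $K^{-1}\le a(t)\le K$.
\end{enumerate}
The integrability of $\nn V_2$ serves only to exclude explosion and enters no constant. By tensorization and bounded perturbation, $(A_1)$ covers $V_2=\sum_j(y_j^2-1)^2$. It also covers $V_2=\frac12|y|^2+\sum_j\psi(y_j)$ for any $\psi\in C_b^2(\R)$, with $K$ depending only on $\|\psi\|_\infty$.

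In this section and in Subsection 3.1, $c$ denotes constants depending only on $K$. Put $\mu=\mu_1\otimes\mu_2$. For $\nu=h\mu$, let $I_x(\nu):=\mu(|\nn_xh|^2/h)$ and $I_y(\nu):=\mu(|\nn_yh|^2/h)$. For vector fields $\phi$ and $\zeta$, let
$$\delta_1\phi:=\<\nn V_1,\phi\>-\div_x\phi,\qquad \delta_2\zeta:=\<\nn V_2,\zeta\>-\div_y\zeta.$$

We recall some known facts, see \cite{OV,BGL,W13}. By $(A_1)$, the covariance matrix of $\mu_2$ is at most $2K$, and $\mu,\mu_1,\mu_2$ satisfy Talagrand's inequality $\W_2^2\le4K\,\Ent$. Let $\nu=\L_{(X,Y)}$ and $\rho=\L_X$. Applying the log-Sobolev and Talagrand inequalities conditionally on $X$, we find $\hat Y$ with law $\mu_2$, independent of $X$, such that
\begin{equation}\label{loc}
\Ent(\nu|\rho\otimes\mu_2)\le KI_y(\nu),\qquad \E|Y-\hat Y|^2\le4K^2I_y(\nu).
\end{equation}

Let $S_\tau$ be the semigroup on $\R^{d_1}$ generated by $\Delta-\nn V_1\cdot\nn$, and write $\rho S_\tau$ for its action on measures. Since $\nn^2V_1\ge-K$, for $\tau\in(0,1]$ we have
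\begin{gather}
|\nn S_\tau f|\le\e^KS_\tau|\nn f|,\quad |\nn S_\tau f|^2\le\frac c\tau S_\tau f^2,\quad \W_2(\rho S_\tau,\rho'S_\tau)\le\e^K\W_2(\rho,\rho'),\label{S1}\\
\Ent(\rho S_\tau|\mu_1)\le\Ent(\rho'|\mu_1)+\frac{c_0}\tau\W_2(\rho,\rho')^2,\label{S2}
\end{gather}
with $c_0=c_0(K)$. To obtain \eqref{S2}, integrate the log-Harnack inequality
$$S_\tau\log f(x)\le\log S_\tau f(x')+c_0|x-x'|^2/\tau$$
against an optimal coupling, and use $\rho'(\log S_\tau f)\le\Ent(\rho'|\mu_1)+\log\mu_1(f)$. Finally,
\begin{equation}\label{S3}
\int_0^\infty I(\rho S_s|\mu_1)\d s\le\Ent(\rho|\mu_1),\qquad \Ent(\rho S_\tau|\mu_1)\le\e^{-\tau/K}\Ent(\rho|\mu_1).
\end{equation}

\begin{lem}\label{L0}
Assume $(A_1)$ and $(A_2)$. Let $u=0$ and $t>0$.
\begin{enumerate}
\item[$(1)$] The solution of \eqref{E} is non-explosive for $\mu$-a.e.\ initial value, and $\mu$ is invariant. If $\L_{Z_0}=h\mu$, then $\L_{Z_t}=(\bar Ph)\mu$. Here $\bar Ph(z):=\E h(\bar Z_t)$, where $\bar Z$ starts at $z$ and solves \eqref{E} with $(B,a(s))$ replaced by $(-B,a(t-s))$.
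\item[$(2)$] Let $\L_{Z_0}=\mu$ and $\zeta\in C_c^\infty([0,t]\times\R^{d_1+d_2};\R^{d_2})$. With $\zeta$ evaluated at $(s,Z_s)$, put
$$\log R:=-\int_0^t\<\sqrt2a^{-1/2}\zeta,\d W_s\>+\int_0^t\{2\delta_2\zeta-\<a^{-1}\zeta,\zeta\>\}\d s.$$
Then $\E[Rg(Z_t)]\le\mu(g)$ for all measurable $g\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
The formal adjoint in $L^2(\mu)$ of the generator $L_s$ is obtained by changing $B$ to $-B$. By the Girsanov and Feynman--Kac formulas, $g\mapsto\E[Rg(Z_t)|Z_0]$ is the evolution generated by $L_s-2\zeta\cdot\nn_y+2\delta_2\zeta$. The formal adjoint of this operator vanishes on constants.

If $\nn^2V_2$ is bounded, the coefficients are Lipschitz and the formal adjoints generate the adjoint evolutions. Then (2) holds with equality, and the time reversal of the stationary process is $\bar Z$.

In general, modify $V_2$ outside $\{|y|\le n\}$ to make its Hessian bounded, keep only the paths with $|Y|<n$ on $[0,t]$, and let $n\to\infty$. The time reversal identity and the inequality in (2) follow for the non-exploding paths. In particular, the law at any time of the minimal solution started from $\mu$ is at most $\mu$. Since the drift is $\mu$-integrable, it is a.s.\ integrable in time up to the minimum of $t$ and the lifetime. This excludes explosion.
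\end{proof}

The main result of this section says that, when the dissipation is small, the law of the position is almost invariant under $S_\tau$ at every scale $\tau$.

\begin{thm}\label{T1}
Assume $(A_1)$ and $(A_2)$. Let $Z_t$ solve \eqref{E} on $[0,1]$, and put $\nu_t=\L_{Z_t}$, $\rho_t=\L_{X_t}$. Suppose that $\Ent(\nu_0|\mu)<\infty$ and $\E\int_0^1|u_t|^2\d t<\infty$. Then
\begin{equation}\label{EN}
\Ent(\nu_t|\mu)+\frac1{2K}\int_0^tI_y(\nu_s)\d s\le\Ent(\nu_0|\mu)+\frac K2\E\int_0^t|u_s|^2\d s,\qquad t\in[0,1].
\end{equation}
Moreover, with $D:=\int_0^1\{I_y(\nu_t)+\E|u_t|^2\}\d t$ and $\Lambda:=\sup_{t\le1}\Ent(\nu_t|\mu)$,
\begin{equation}\label{NI}
\int_0^1\W_2(\rho_t,\rho_tS_\tau)^2\d t\le c\,\tau D+c\,\tau^3\Lambda,\qquad\tau\in(0,1].
\end{equation}
\end{thm}

\begin{proof}
(a) \emph{Proof of \eqref{EN}.} Let $\Q$ be the law of $Z$ on $[0,t]$, and let $\P_\mu$ be that of the stationary uncontrolled process. By Girsanov's theorem,
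$$\Ent(\Q|\P_\mu)\le\Ent(\nu_0|\mu)+\frac14\E\int_0^t\<a^{-1}u,u\>\d s.$$
Regard $R$ in Lemma \ref{L0}(2) as a functional of the path. For bounded $F$, that lemma and Young's inequality give
$$\E_\Q[\log R+F(Z_t)]\le\Ent(\Q|\P_\mu)+\log\mu(\e^F).$$
On the other hand,
\begin{align*}
\E_\Q\log R&=\E\int_0^t\{2\delta_2\zeta-\<a^{-1}\zeta,\zeta+u\>\}\d s\\
&\ge\E\int_0^t\{2\delta_2\zeta-2K|\zeta|^2-\tfrac14\<a^{-1}u,u\>\}\d s.
\end{align*}
Taking suprema over $F$ and $\zeta$ proves \eqref{EN}. Indeed, the supremum of $\E\int_0^t\{2\delta_2\zeta-2K|\zeta|^2\}\d s$ is $\frac1{2K}\int_0^tI_y(\nu_s)\d s$.

(b) \emph{An equation which does not contain $V_2$.} Write $\nu_t=h_t\mu$ and $w_t:=\nn_y\log h_t(Z_t)$. For a.e.\ $t$ we have $\E|w_t|^2=I_y(\nu_t)$, and $\E[\delta_2\zeta(Z_t)]=\E\<w_t,\zeta(Z_t)\>$ for compactly supported $\zeta$. Let $\Psi$ have compact support. We apply It\^o's formula and use this identity with $\zeta=B^*\nn_x\Psi$ and $\zeta=a\nn_y\Psi$. This gives
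\begin{equation}\label{WK}
\frac{\d}{\d t}\E\Psi(Z_t)=\E\big[\div_y(B^*\nn_x\Psi)+\<Bw_t,\nn_x\Psi\>+\<u_t-aw_t-B^*\nn V_1,\nn_y\Psi\>\big].
\end{equation}
By \eqref{EN} and Talagrand's inequality, $Z_t$ has bounded second moments. A cut-off therefore extends \eqref{WK} to all $\Psi$ which are $C^1$ in $x$ and $C^2$ in $y$, with $\nn\Psi$ of linear growth and $\nn_x\nn_y\Psi$ bounded and continuous.

Choose $n\in\mathbb N$ such that $\ell:=1/n\in[\sqrt\tau/2,\sqrt\tau]$, and divide $[0,1]$ into intervals of length $\ell$. Fix one of them, $J=[t_0,t_0+\ell]$, and put
\begin{gather*}
D_J:=\frac1\ell\int_J\{I_y(\nu_t)+\E|u_t|^2\}\d t,\\
\psi(t):=\sqrt{\frac2\ell}\sin\frac{\pi(t-t_0)}\ell,\qquad \bar\rho:=\int_J\psi(t)^2\rho_t\,\d t.
\end{gather*}
Then $\bar\rho$ is a probability measure, and $\Ent(\bar\rho|\mu_1)\le\Lambda$ by convexity.

Taking $\Psi=\Psi(x)$ in \eqref{WK}, we see that $\rho_t$ solves the continuity equation with velocity $\E[Bw_t|X_t]$. Hence $\W_2(\rho_s,\rho_t)\le c\int_J\sqrt{I_y(\nu_r)}\d r$ for $s,t\in J$, see \cite[Theorem 8.3.1]{AGS}. By convexity of $\W_2^2$,
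\begin{equation}\label{slow}
\W_2(\rho_t,\bar\rho)^2\le c\,\tau D_J,\qquad t\in J.
\end{equation}

(c) \emph{A Stein type inequality.} Let $\phi\in C^1(\R^{d_1};\R^{d_1})$ have a bounded Jacobian matrix $\nn\phi$. We claim that
\begin{equation}\label{ST}
\bar\rho(\delta_1\phi)\le c\sqrt{D_J}\big(\tau^{-1/2}\|\phi\|_{L^2(\bar\rho)}+\|\nn\phi\|_{L^2(\bar\rho)}\big)+cD_J\|\nn\phi\|_\infty.
\end{equation}
Here $\|\nn\phi\|_{L^2}$ is defined with the Hilbert--Schmidt norm, and $\|\nn\phi\|_\infty$ with the operator norm.

Let $Q:=(BB^*)^{-1}B$, let $\bar y$ be the mean of $\mu_2$, and put $p(y):=Q(y-\bar y)$. For $\Psi(x,y):=\<p(y),\phi(x)\>$, the identity $QB^*=\mathrm{Id}$ gives
$$\div_y(B^*\nn_x\Psi)-\<B^*\nn V_1,\nn_y\Psi\>=-\delta_1\phi.$$
Multiplying \eqref{WK} by $\psi^2$ and integrating over $J$, we obtain
$$\bar\rho(\delta_1\phi)=\int_J\Big\{2\psi\psi'\,\E\<p(Y_t),\phi\>+\psi^2\,\E\big[\<Bw_t,(\nn\phi)^*p(Y_t)\>+\<Q(u_t-aw_t),\phi\>\big]\Big\}\d t,$$
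where $\phi$ and $\nn\phi$ are evaluated at $X_t$.

Take $\hat Y$ as in \eqref{loc}. The vector $p(\hat Y)$ is centered, is independent of $X_t$, and has covariance at most $c$. Therefore
\begin{gather*}
|\E\<p(Y_t),\phi\>|\le c\sqrt{I_y(\nu_t)}\,\|\phi\|_{L^2(\rho_t)},\\
\|(\nn\phi)^*p(Y_t)\|_{L^2(\P)}\le c\|\nn\phi\|_{L^2(\rho_t)}+c\|\nn\phi\|_\infty\sqrt{I_y(\nu_t)}.
\end{gather*}
Since $\psi^2\le2/\ell$ and $\psi'^2\le2\pi^2/\ell^3$, the Cauchy--Schwarz inequality yields \eqref{ST}.

(d) \emph{A commutation estimate.} Let $\Phi\in C^1(\R^{d_1})$ have a Lipschitz gradient, let $\Ent(\varrho|\mu_1)<\infty$, and let $s\le1$. With $S_r$ acting componentwise, we claim that
\begin{equation}\label{CM}
\begin{split}
\varrho(\Phi)-(\varrho S_s)(\Phi)\le{}&\int_0^s\varrho(\delta_1S_r\nn\Phi)\d r\\
&+Ks^{3/2}\Ent(\varrho|\mu_1)^{1/2}\sup_{r\le s}\|\nn\Phi\|_{L^2(\varrho S_r)}.
\end{split}
\end{equation}
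All functions integrated here are continuous with at most quadratic growth. Approximating $\varrho$ in $\W_2$, with convergence of the entropy, we may thus assume that $\varrho=g\mu_1$ with $g\in C_b^1$ and $\inf g>0$.

The left side of \eqref{CM} then equals $\int_0^s\mu_1(\<\nn\Phi,\nn S_rg\>)\d r$. Differentiating the stochastic flow of $S_r$ gives
$$\nn S_rg=S_r\nn g-\int_0^rS_{r-q}\big(\nn^2V_1\,\nn S_qg\big)\d q.$$
By the symmetry of $S_r$, the first term contributes $\varrho(\delta_1S_r\nn\Phi)$. For the second term,
$$\big|\mu_1(\<S_{r-q}\nn\Phi,\nn^2V_1\,\nn S_qg\>)\big|\le K\,I(\varrho S_q|\mu_1)^{1/2}\,\|\nn\Phi\|_{L^2(\varrho S_r)}.$$
Together with \eqref{S3}, this proves \eqref{CM}.

(e) \emph{Proof of \eqref{NI}.} Let $\Theta:=\sup_{s\le\tau}\W_2(\bar\rho,\bar\rho S_s)$, which is finite, and fix $s\le\tau$. An optimal coupling of $\bar\rho$ and $\bar\rho S_s$ is concentrated on the pairs $(x,x')$ with $x'\in\partial\varphi(x)$, for some lower semicontinuous convex $\varphi$.

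The function $\varphi_1(z):=\inf_x\{\varphi(x)+\frac12|z-x|^2\}$ satisfies $0\le\nn^2\varphi_1\le1$ and $\nn\varphi_1(x+x')=x'$. Hence $\Phi(z):=|z|^2-\varphi_1(2z)$ has a $2$-Lipschitz gradient, and $\nn\Phi(\frac{x+x'}2)=x-x'$. Expanding at the midpoint, we get
$$\Phi(x)-\Phi(x')\ge\tfrac12|x-x'|^2,\qquad|\nn\Phi(x)|\le2|x-x'|.$$
It follows that
$$\tfrac12\W_2(\bar\rho,\bar\rho S_s)^2\le\bar\rho(\Phi)-(\bar\rho S_s)(\Phi),\qquad \sup_{r\le\tau}\|\nn\Phi\|_{L^2(\bar\rho S_r)}\le4\Theta.$$
By \eqref{S1}, for $r\in(0,\tau]$ the field $\phi=S_r\nn\Phi$ satisfies
$$\|\phi\|_{L^2(\bar\rho)}\le4\Theta,\qquad\|\nn\phi\|_{L^2(\bar\rho)}\le cr^{-1/2}\Theta,\qquad\|\nn\phi\|_\infty\le c.$$
Insert \eqref{ST} into \eqref{CM} and take the supremum over $s$. We obtain
$$\Theta^2\le c\sqrt{\tau D_J}\,\Theta+c\,\tau D_J+c\sqrt{\tau^3\Lambda}\,\Theta,$$
so that $\Theta^2\le c\,\tau D_J+c\,\tau^3\Lambda$. By \eqref{S1} and \eqref{slow}, the same bound holds for $\W_2(\rho_t,\rho_tS_\tau)^2$ when $t\in J$. Integrating over $J$ and summing over the intervals gives \eqref{NI}.
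\end{proof}

As a consequence, the dissipation controls the entropy between two scales.

\begin{cor}\label{C1}
In the situation of Theorem \ref{T1}, let $\vv(\tau):=\int_0^1\Ent(\rho_tS_\tau|\mu_1)\d t$. Then
\begin{align*}
\vv(\tau)&\le\vv(\tau')+c\,\frac{\tau'}\tau\,(D+\tau'^2\Lambda),&&0<\tau\le\tau'\le1,\\
\vv(\tau)&\le c\,(\tau^{-1}D+\tau\Lambda),&&0<\tau\le1/2.
\end{align*}
\end{cor}

\begin{proof}
For the first bound, use \eqref{S2} with $\rho'=\rho_tS_{\tau'}$, and then \eqref{NI}. For the second, take $\tau'=2\tau$. By \eqref{S3} we have $\vv(2\tau)\le\e^{-\tau/K}\vv(\tau)<\infty$, so this term can be absorbed on the left.
\end{proof}

\section{Stochastic Hamiltonian system}

\subsection{A general result}

Let $P_t^*\nu$ be the law at time $t$ of the solution to \eqref{E} with $u=0$ and initial distribution $\nu\ll\mu$.

\begin{thm}\label{T2}
Assume $(A_1)$ and $(A_2)$. There exist $c,\lambda>0$, depending only on $K$, such that for all $t\ge0$ and all $\nu$ with $\Ent(\nu|\mu)<\infty$,
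\begin{gather}
\W_2(P_t^*\nu,\mu)^2\le c\,\e^{-\lambda t}\Ent(\nu|\mu),\label{M1}\\
\Ent(P_t^*\nu|\mu)\le c\,\e^{-\lambda t}\{\Ent(\nu|\mu)+I_x(\nu)\}.\label{M2}
\end{gather}
In particular, \eqref{1.2} holds.
\end{thm}

\begin{proof}
Write $\nu_t=P_t^*\nu$. For $\alpha\ge1$ define
$$\EE_\alpha(\nu):=\inf\big\{\Ent(\L_{(X+\xi,Y)}|\mu)+\alpha\E|\xi|^2:\ \L_{(X,Y)}=\nu\big\},$$
where the infimum runs over all random triples $(X,Y,\xi)$. By tightness and lower semicontinuity, the infimum is attained and is lower semicontinuous in $\nu$. It increases with $\alpha$, and Talagrand's inequality gives
\begin{equation}\label{cmp}
(8K)^{-1}\W_2(\nu,\mu)^2\le\EE_\alpha(\nu)\le\Ent(\nu|\mu).
\end{equation}

(a) \emph{Dissipation of one envelope.} Take an optimal $\F_0$-measurable triple $(X_0,Y_0,\xi)$ for $\EE_\alpha(\nu)$, and let $(X_t,Y_t)$ be the uncontrolled solution. Then $(X_t+\xi,Y_t)$ solves \eqref{E} with the control
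$$u_t=B^*\{\nn V_1(X_t+\xi)-\nn V_1(X_t)\},\qquad \E|u_t|^2\le K^3\E|\xi|^2\le\frac c\alpha\EE_\alpha(\nu).$$
The two processes have the same momentum, which is why $\nn^2V_2$ never appears.

Let $\nu_t'$ and $\rho_t'$ be the laws of $(X_t+\xi,Y_t)$ and $X_t+\xi$. Let $D$ and $\Lambda$ be the quantities of Theorem \ref{T1} for this process. Since $\EE_\alpha(\nu_t)\le\Ent(\nu_t'|\mu)+\alpha\E|\xi|^2$, \eqref{EN} implies
\begin{equation}\label{DS}
\EE_\alpha(\nu_1)+\frac D{2K}\le\Big(1+\frac c\alpha\Big)\EE_\alpha(\nu),\qquad\Lambda\le c\,\EE_\alpha(\nu).
\end{equation}
The same argument started at time $s$ gives
\begin{equation}\label{GR}
\EE_\alpha(\nu_t)\le c\,\EE_\alpha(\nu_s),\qquad s\le t\le s+1.
\end{equation}

(b) \emph{Comparison of neighbouring scales.} Let $M\ge\max\{4,2c_0\}$ and $m\ge2$, an integer, be fixed later. Until then, $c$ does not depend on them. Put
$$e_j:=\EE_{M^j}(\nu),\qquad\bar e_j:=\int_0^1\EE_{M^j}(\nu_t)\d t.$$
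Fix $k\ge2$, apply (a) with $\alpha=M^k$, and write $D_k$ for $D$. Thus $\E|\xi|^2\le M^{-k}e_k$ and $\Lambda\le ce_k$. Let
$$\vv_j:=\int_0^1\Ent(\rho_t'S_{M^{-j}}|\mu_1)\d t.$$
Corollary \ref{C1} gives
\begin{equation}\label{b1}
\begin{split}
\vv_1&\le cMD_k+cM^{-1}e_k,\\
\vv_{j+1}&\le\vv_j+cMD_k+cM^{1-2j}e_k,\qquad j\ge1.
\end{split}
\end{equation}

We now compare $\vv_j$ with the envelopes. Let $\tau=M^{1-k}$. Given $X_t+\xi$, draw $X''$ according to an optimal coupling of $\rho_t'$ and $\rho_t'S_\tau$, independently of everything else. By the chain rule, the data processing inequality and \eqref{loc},
\begin{align*}
\Ent(\L_{(X'',Y_t)}|\mu)&\le\Ent(\rho_t'S_\tau|\mu_1)+\Ent(\nu_t'|\rho_t'\otimes\mu_2)\\
&\le\Ent(\rho_t'S_\tau|\mu_1)+KI_y(\nu_t').
\end{align*}
Moreover, $\E|X''-X_t|^2\le2\E|\xi|^2+2\W_2(\rho_t',\rho_t'S_\tau)^2$. Using $X''-X_t$ as a shift in the definition of $\EE_{M^{k-1}}(\nu_t)$ and applying \eqref{NI}, we get
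\begin{equation}\label{b2}
\bar e_{k-1}\le\vv_{k-1}+cD_k+cM^{-1}e_k.
\end{equation}

For the opposite comparison, let $k\ge4$ and let $\eta$ be an optimal shift for $\EE_{M^{k-2}}(\nu_t)$. Apply \eqref{S2} with $\tau=M^{3-k}$, $\rho=\rho_t'$ and $\rho'=\L_{X_t+\eta}$. Since $\W_2(\rho,\rho')^2\le2\E|\eta|^2+2\E|\xi|^2$ and $M\ge2c_0$,
\begin{equation}\label{b3}
\vv_{k-3}\le\bar e_{k-2}+M^{-2}e_k.
\end{equation}
Combining \eqref{b1}--\eqref{b3}, we arrive at
\begin{align}
\bar e_{k-1}&\le ckMD_k+cM^{-1}e_k,&&k\ge2,\label{b4}\\
\bar e_{k-1}&\le\bar e_{k-2}+cMD_k+cM^{-1}e_k,&&k\ge4.\label{b5}
\end{align}

(c) \emph{The Lyapunov functional.} Define
\begin{gather*}
\N(\nu):=\sum_{k\ge m}M^{(m-k)/2}\EE_{M^k}(\nu)\le2\,\Ent(\nu|\mu),\\
\bar\N:=\int_0^1\N(\nu_t)\d t<\infty,\qquad\mathcal D:=\sum_{k\ge m}M^{(m-k)/2}D_k.
\end{gather*}
Use \eqref{b4} for $k=m+1$ and \eqref{b5} for $k\ge m+2$. Multiplying by $M^{(m-k+1)/2}$ and summing, we get
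$$\bar\N\le M^{-1/2}\bar\N+cmM^{3/2}\mathcal D+cM^{-1/2}\N(\nu).$$
By \eqref{GR}, $\N(\nu_1)\le c\bar\N$. We can therefore fix $M=M(K)$ so large that, for some $c_1=c_1(K)$ and all $m$,
$$\N(\nu_1)\le c_1m\mathcal D+\tfrac12\N(\nu).$$
On the other hand, summing \eqref{DS} gives
$$\N(\nu_1)+\frac{\mathcal D}{2K}\le(1+cM^{-m})\N(\nu).$$
Multiply the first inequality by $\theta:=(2Kc_1m)^{-1}$ and add the second. This eliminates $\mathcal D$:
$$(1+\theta)\N(\nu_1)\le\big(1+\tfrac\theta2+cM^{-m}\big)\N(\nu).$$
Fix $m=m(K)$ such that $cM^{-m}\le\theta/4$. The resulting strict contraction holds on every unit time interval. Together with \eqref{GR}, it yields $\lambda=\lambda(K)>0$ such that
\begin{equation}\label{ND}
\N(\nu_t)\le c\,\e^{-\lambda t}\N(\nu)\le2c\,\e^{-\lambda t}\Ent(\nu|\mu).
\end{equation}
By \eqref{cmp}, this proves \eqref{M1}.

(d) \emph{Return to the entropy.} By truncation, mollification and lower semicontinuity of the entropy, it suffices to prove \eqref{M2} for $\nu=h\mu$ with $h\in C_b^1$ and $\inf h>0$.

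Let $\bar Z=(\bar X,\bar Y)$ be the process in Lemma \ref{L0}(1), started at a point $(x,y)$ from which it does not explode. For $v\in\R^{d_1}$, the process $(\bar X+v,\bar Y)$ solves the same equation after a Girsanov transform, with density
$$R_v=\mathscr E\Big(\int_0^t\big\<(2a)^{-1/2}B^*\{\nn V_1(\bar X_s+v)-\nn V_1(\bar X_s)\},\d W_s\big\>\Big),$$
where $\mathscr E$ is the stochastic exponential. Thus $\bar Ph(x+v,y)=\E[R_vh(\bar X_t+v,\bar Y_t)]$. Differentiating in a unit direction $v$, we get
$$\<\nn_x\bar Ph,v\>=\bar P\<\nn_xh,v\>+\E[h(\bar Z_t)G_t],$$
where $G$ is a continuous martingale with $G_0=0$ and $\<G\>_t\le ct$. Young's inequality gives
$$\big(\E[h(\bar Z_t)G_t]\big)^2\le ct\,\bar Ph\,\{\bar P(h\log h)-\bar Ph\log\bar Ph\}.$$
Using also $|\bar P\nn_xh|^2\le\bar Ph\cdot\bar P(|\nn_xh|^2/h)$ and integrating with respect to $\mu$, we obtain
\begin{equation}\label{FG}
I_x(\nu_t)\le2I_x(\nu)+ct\,\Ent(\nu|\mu).
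\end{equation}

Next, let $\L_{(X,Y)}=\nu_t$ and let $\xi$ be any shift. The HWI inequality \cite{OV}, applied to the conditional laws given $Y$, gives
$$\Ent(\nu_t|\mu)\le\Ent(\L_{(X+\xi,Y)}|\mu)+\sqrt{I_x(\nu_t)\E|\xi|^2}+\tfrac K2\E|\xi|^2.$$
Hence, for $\alpha\ge K$,
$$\Ent(\nu_t|\mu)\le\EE_\alpha(\nu_t)+\frac{I_x(\nu_t)}\alpha\le\sqrt\alpha\,\N(\nu_t)+\frac{I_x(\nu_t)}\alpha.$$
Take $\alpha=K\e^{\lambda t}$ and use \eqref{ND} and \eqref{FG}. This proves \eqref{M2} with $\lambda/2$ in place of $\lambda$.
\end{proof}

The term $I_x(\nu)$ in \eqref{M2} cannot be dropped.

\begin{prp}\label{CE}
Let $d_1=d_2=2$, $B=\mathrm{Id}$, $a=2\,\mathrm{Id}$, and let $\mu_1$ be the standard Gaussian measure. There exist a smooth convex $V_2$ with bounded Hessian satisfying $(A_1)$, and a constant $c>0$, such that for every $t>0$,
$$\sup_\nu\frac{\Ent(P_t^*\nu|\mu)}{\Ent(\nu|\mu)}=1,\qquad\sup_\nu\frac{I(P_t^*\nu|\mu)}{I(\nu|\mu)}\ge c,\qquad\sup_\nu\frac{\Ent(P_t^*\nu|\mu)}{\W_2(\nu,\mu)^2}=\infty.$$
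The suprema are taken over smooth compactly supported densities.
\end{prp}

\begin{proof}
Let $\psi$ be smooth and convex, with $\psi=0$ on $(-\infty,0]$ and $\psi''=1$ on $[1,\infty)$. Up to a normalizing constant, put
$$V_2(y)=\tfrac12y_1^2+\psi(y_2-y_1)+\psi(-y_2-y_1).$$
This function is convex and grows quadratically, so $\mu_2$ satisfies the log-Sobolev inequality by \cite{W97}.

In the cone $\{y_1>|y_2|\}$ we have $\nn V_2=(y_1,0)$. There the SDE is linear and $X_{t,2}$ does not move. Without noise, it has the solution $x=(-R\e^{-t},0)$, $y=(R\e^{-t},0)$.

Fix a probability density $\varphi$ with $\sqrt\varphi\in C_c^\infty((0,1))$. For $\vv\in(0,1)$, let $\nu$ have the density
$$\varphi(x_1+R)\,\vv^{-1}\varphi(x_2/\vv)\,\varphi(y_1-R)\,\varphi(y_2).$$
The deviation of the linear system from the above solution does not depend on $R$. So, for fixed $t$, the momentum stays in the cone up to time $t$ with probability at least $p_R$, where $p_R\to1$ as $R\to\infty$ and $p_R$ does not depend on $\vv$.

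Thus $A:=\{0\le x_2\le\vv\}$ satisfies $(P_t^*\nu)(A)\ge p_R$ and $\mu(A)\le\vv$. This implies
$$\Ent(P_t^*\nu|\mu)\ge p_R\log(1/\vv)-\log2.$$
If $g$ is the density of $X_{t,2}$, we also have
$$p_R/\vv\le\sup g\le\int|g'|\le I(P_t^*\nu|\mu)^{1/2}+\E|X_{t,2}|.$$
As $\vv\to0$, we have $\Ent(\nu|\mu)\sim\log(1/\vv)$ and $\vv^2I(\nu|\mu)\to\int\varphi'^2/\varphi$, while $\W_2(\nu,\mu)$ and $\E|X_{t,2}|$ stay bounded. Letting $\vv\to0$ and then $R\to\infty$, and recalling that the entropy is non-increasing, we obtain all three assertions.
\end{proof}

\subsection{A class of models}

We now give a class of non-convex kinetic energies for which the log-Harnack inequality holds. Consider $N$ particles $Z^i=(X^i,Y^i)\in\R^d\times\R^d$, driven by independent Brownian motions:
\begin{equation}\label{PS}
\begin{cases}\d X_t^i=b(Y_t^i)\d t,\\
\d Y_t^i=F^i(t,Z_t)\d t+\sqrt{2a(t)}\,\d W_t^i,\qquad1\le i\le N.\end{cases}
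\end{equation}
\begin{enumerate}
\item[$(B_1)$] $F=(F^i)_{i\le N}$ is measurable and locally bounded, and each $F(t,\cdot)$ is $K$-Lipschitz on $\R^{2Nd}$. The symmetric $d\times d$ matrices $a(t)$ are measurable in $t$ and satisfy $K^{-1}\le a(t)\le K$.
\item[$(B_2)$] $b:\R^d\to\R^d$ extends holomorphically to $\{z\in\mathbb C^d:|\mathrm{Im}\,z|<1/K\}$, with $\|\nn b\|\le K$ there, and
$$\<b(y)-b(y'),y-y'\>\ge K^{-1}|y-y'|^2-K|y-y'|,\qquad y,y'\in\R^d.$$
\end{enumerate}
For example, $(B_2)$ holds for $b=\nn U$ when $U(y)=\frac12|y|^2+\beta\e^{-|y|^2}$ or $U(y)=\frac12|y|^2+\beta\sum_j\cos y_j$, with any $\beta\in\R$. In the rest of this section, constants depend only on $(K,d)$.

\begin{thm}\label{T3}
Assume $(B_1)$ and $(B_2)$, and let $P_t$ be associated with \eqref{PS}. There exist $c,\kappa>0$, independent of $N$, such that
\begin{equation}\label{EC}
\Ent(P_t^*\nu|P_t^*\nu')\le c\,t^{-\kappa}\W_2(\nu,\nu')^2,\qquad t\in(0,1],
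\end{equation}
for all probability measures $\nu,\nu'$. Equivalently, for all bounded measurable $f>0$,
$$P_t\log f(z)\le\log P_tf(z')+c\,t^{-\kappa}|z-z'|^2.$$
\end{thm}

\begin{proof}
By joint convexity of the entropy, we may take $\nu=\delta_z$ and $\nu'=\delta_{z'}$. Let $Z$ start at $z$. For each $i$ we construct an adapted absolutely continuous pair $(\xi^i,\eta^i)$ such that
$$\dot\xi^i=b(Y^i+\eta^i)-b(Y^i),\qquad(\xi_0^i,\eta_0^i)=z'^i-z^i,\qquad(\xi_t^i,\eta_t^i)=0.$$

On $[0,t/2]$, let $\eta^i$ decrease linearly to $0$. Then apply Lemma \ref{L2} below on consecutive intervals of lengths $\tau_k=\tau_0t/(4k^2)$, $k\ge1$, whose sum is less than $t/2$. At the start of the $k$th interval we have $\E|\xi^i|^2\le c\,\theta^k|z'^i-z^i|^2$. Hence
\begin{align*}
\E\int\big(|\dot\eta^i|^2+|\eta^i|^2+|\xi^i|^2\big)\d s&\le c\Big(t^{-1}+\sum_{k\ge1}\tau_k^{-2q}\theta^k\Big)|z'^i-z^i|^2\\
&\le c\,t^{-\kappa}|z'^i-z^i|^2.
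\end{align*}
In particular, $(\xi^i,\eta^i)$ converges at the accumulation point of the intervals. Its limit is $0$, and we keep it equal to $0$ afterwards.

The process $Z':=Z+(\xi,\eta)$ starts at $z'$ and satisfies $Z_t'=Z_t$. It solves \eqref{PS} with the additional drift $u=\dot\eta+F(\cdot,Z)-F(\cdot,Z')$. By Girsanov's theorem and $(B_1)$,
$$\Ent(P_t^*\delta_z|P_t^*\delta_{z'})\le\frac K4\E\int_0^t|u_s|^2\d s\le c\,t^{-\kappa}|z-z'|^2.\qedhere$$
\end{proof}

\begin{cor}\label{C2}
Assume $(A_1)$ and $(A_2)$ with $d_1=d_2=Nd$, $B=\mathrm{Id}$ and scalar $a(t)$. Suppose that $V_2(y)=\sum_iU(y^i)$ and that $\nn U$ satisfies $(B_2)$. Then there exist $c,\lambda>0$, independent of $N$, such that for all $t\ge1$ and all $\nu$,
$$\Ent(P_t^*\nu|\mu)+\W_2(P_t^*\nu,\mu)^2\le c\,\e^{-\lambda t}\min\{\Ent(\nu|\mu),\W_2(\nu,\mu)^2\}.$$
\end{cor}

\begin{proof}
Apply \eqref{EC} on $[t-\frac12,t]$ and \eqref{M1} on $[\frac12,t-\frac12]$. This gives $\Ent(P_t^*\nu|\mu)\le c\,\e^{-\lambda t}\Ent(P_{1/2}^*\nu|\mu)$. The last entropy is at most $\Ent(\nu|\mu)$, and it is at most $c\,\W_2(\nu,\mu)^2$ by \eqref{EC}. The bound on $\W_2$ follows from Talagrand's inequality.
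\end{proof}

\subsection{Construction of the coupling}

It remains to prove the contraction lemma used above. The force acting on one particle can be arbitrarily large and can oscillate arbitrarily fast, so we work with time averages of $\nn b$. Let $\sigma_{\min}$ denote the smallest singular value of a matrix.

\begin{lem}\label{L1}
Assume $(B_1)$ and $(B_2)$. There exist $p,\tau_0\in(0,1)$ and $n\in\mathbb N$ such that, for all $i$, $s\ge0$, $\tau\le\tau_0$ and $[t,t+h]\subset[s+\frac\tau2,s+\tau]$,
$$\P\Big(\sigma_{\min}\Big(\frac1h\int_t^{t+h}\nn b(Y_r^i)\d r\Big)\ge\tau^n\,\Big|\,\F_s\Big)\ge p.$$
\end{lem}

\begin{proof}
(a) Let $\mathscr B$ be the set of maps satisfying $(B_2)$ and vanishing at $0$. It is compact by Montel's theorem. Each $b\in\mathscr B$ is continuous and coercive, hence onto $\R^d$. By Sard's theorem, the analytic function $\det\nn b$ is not identically zero. By compactness, there is $l\in\mathbb N$ such that, for every $b\in\mathscr B$, some Taylor coefficient of $\det\nn b$ at $0$ of order at most $l$ has modulus greater than $1/l$.

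Cauchy's estimates now give
$$\det\nn b(\sqrt\tau g)=\Pi(g)+O(\tau^{(l+1)/2}),\qquad|g|\le1,$$
uniformly in $b$. Here $\Pi$ is a polynomial of degree at most $l$ with a coefficient of modulus at least $\tau^{l/2}/l$. All norms on such polynomials are equivalent. Hence $|\Pi|\ge c_1\tau^{l/2}$ on a subset of the unit ball of measure at least $c_1$, for some $c_1>0$. Since $\sigma_{\min}(\nn b)\ge K^{1-d}|\det\nn b|$, we find $p>0$ such that, for small $\tau$,
\begin{equation}\label{AC}
\P\big(\sigma_{\min}(\nn b(G))\ge\tau^{l+1}\big)\ge2p.
\end{equation}
This holds for every $b$ satisfying $(B_2)$ and every centered Gaussian vector $G$ with covariance between $\tau/K$ and $K\tau$.

(b) By the Markov property, we may take $s=0$ and a deterministic initial value. Let $\hat Z$ solve \eqref{PS} with $W^i$ replaced by $0$. It is a functional of $W^{-i}:=(W^j)_{j\ne i}$. Put $G_r:=\int_0^r\sqrt{2a}\,\d W^i$. By Gronwall's lemma,
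$$Y_r^i=\hat Y_r^i+G_r+\int_0^r\beta_v\,\d v,\qquad|\beta_r|\le c\sup_{v\le r}|G_v|.$$
By Girsanov's theorem and Pinsker's inequality, the laws on $[0,\tau]$ of $(W^{-i},Y^i-\hat Y^i)$ and $(W^{-i},G)$ are within $c\tau$ in total variation. We may therefore replace $Y^i$ by $\hat Y^i+G$, losing at most $c\tau\le p$ in probability.

Condition on $W^{-i}$ and on $(G_r-G_{\tau/2})_{r\ge\tau/2}$. The matrix in the statement becomes $\nn\bar b(G_{\tau/2})$, where
$$\bar b(y):=\frac1h\int_t^{t+h}b\big(y+\hat Y_r^i+G_r-G_{\tau/2}\big)\d r.$$
Condition $(B_2)$ is preserved by real translations and by averaging, so \eqref{AC} applies to $\bar b$.
\end{proof}

The feedback in the next proof is similar to the one used by Arnaudon and Thalmaier \cite{AT} for hypoelliptic derivative formulas. It reduces the distance regardless of the sign of $\nn b$.

\begin{lem}\label{L2}
Assume $(B_1)$ and $(B_2)$. There exist $c,q>0$ and $\theta\in(0,1)$ with the following property. For all $i$, $s\ge0$, $\tau\le\tau_0$ and $\F_s$-measurable $\xi_s\in\R^d$, there is an adapted absolutely continuous process $(\eta_r)_{r\in[s,s+\tau]}$, vanishing at both ends, such that the solution of $\dot\xi=b(Y^i+\eta)-b(Y^i)$ satisfies
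$$|\dot\eta_r|+|\eta_r|+|\xi_r|\le c\,\tau^{-q}|\xi_s|,\qquad\E(|\xi_{s+\tau}|^2|\F_s)\le\theta|\xi_s|^2.$$
\end{lem}

\begin{proof}
All probabilities below are conditional on $\F_s$. It suffices to bound $|\dot\eta|$ and $\E|\xi_{s+\tau}|^2$. Put $\vv:=\tau^n$, $L:=\lceil64K^3/(p\vv^3)\rceil$ and $h:=\tau/(2L)$.

(a) \emph{Small $\xi_s$.} We first steer the linearized equation $\dot\xi^\circ=\nn b(Y^i)\eta$ with $\xi_s^\circ=\xi_s$. Let $\eta=0$ on $[s,s+\frac\tau2]$, and divide $[s+\frac\tau2,s+\tau]$ into $L$ intervals of length $h$. On such an interval $[t,t+h]$, put $v:=\xi_t^\circ$ and
$$A_r:=\int_t^r\nn b(Y_{r'}^i)\d r',\qquad\eta_r:=-\frac1{2K^2h^2}\Big(1-\frac{r-t}h\Big)A_r^*v.$$
Then $\eta$ vanishes at $t$ and $t+h$, and $|\dot\eta|\le h^{-2}|v|$.

Let $\Delta:=\xi_{t+h}^\circ-v=\int\dot A_r\eta_r\d r$ and $\Gamma:=h^{-3}\int_t^{t+h}|A_r^*v|^2\d r$. Integration by parts gives $\<v,\Delta\>=-\Gamma/(4K^2)$, and the Cauchy--Schwarz inequality gives $|\Delta|^2\le\Gamma/(4K^2)$. Hence
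$$|\xi_{t+h}^\circ|^2\le|v|^2-\frac\Gamma{4K^2}.$$

Call the interval good if $\sigma_{\min}(A_{t+h})\ge\vv h$. In that case $|A_r^*v|\ge\vv h|v|/2$ for $r\ge t+h-\vv h/(2K)$. So $|\xi^\circ|^2$ is reduced at least by the factor $1-\vv^3/(32K^3)$.

By Lemma \ref{L1}, the expected number of good intervals is at least $pL$. With probability at least $p/2$ there are thus at least $pL/2$ of them, and then $|\xi_{s+\tau}^\circ|^2\le\e^{-1}|\xi_s|^2$. Therefore
$$\E|\xi_{s+\tau}^\circ|^2\le(1-p/4)|\xi_s|^2.$$

We use the same $\eta$ in the nonlinear equation. Since $\nn^2b$ is bounded on $\R^d$ and $|\eta|\le|\xi_s|/h$, we have $|\xi_{s+\tau}-\xi_{s+\tau}^\circ|\le ch^{-2}|\xi_s|^2$. So there is $c_2\in(0,1)$ such that $|\xi_s|\le\delta:=c_2h^2$ implies
$$\E|\xi_{s+\tau}|^2\le(1-p/16)^2|\xi_s|^2.$$

(b) \emph{Large $\xi_s$.} If $|\xi_s|>\delta$, let $h':=\delta/(4K^5)$. On $[s,s+h']$ take
$$\eta_r:=-\chi(r)\xi_s,\qquad\chi(r):=6K^{-3}h'^{-3}(r-s)(s+h'-r),$$
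and take $\eta=0$ afterwards. Then $\int\chi=K^{-3}$ and $|\dot\eta|\le6h'^{-2}|\xi_s|$. By $(B_2)$, the increment $\Delta:=\xi_{s+\tau}-\xi_s$ satisfies
$$\<\xi_s,\Delta\>\le-K^{-4}|\xi_s|^2+Kh'|\xi_s|,\qquad|\Delta|\le K^{-2}|\xi_s|.$$
Hence $|\xi_{s+\tau}|^2\le(1-\frac12K^{-4})|\xi_s|^2$.

Both $h$ and $h'$ are bounded below by a constant times a fixed power of $\tau$, which completes the proof.
\end{proof}

\section{Distribution dependent stochastic Hamiltonian system}

Let $\mathscr P_2$ be the space of probability measures on $\R^{2d}$ with finite second moment. For $\nu\in\mathscr P_2$ with marginals $\nu^{(1)},\nu^{(2)}$, put
$$V_i^\nu:=U_i+G_i*\nu^{(i)},\qquad V^\nu(x,y):=V_1^\nu(x)+V_2^\nu(y).$$
Consider the distribution dependent SDE
\begin{equation}\label{MV}
\begin{cases}\d X_t=\nn V_2^{\nu_t}(Y_t)\d t,\qquad\nu_t=\L_{(X_t,Y_t)},\\
\d Y_t=-\{\nn V_1^{\nu_t}(X_t)+a(\nu_t)\nn V_2^{\nu_t}(Y_t)\}\d t+\sqrt{2a(\nu_t)}\,\d W_t.\end{cases}
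\end{equation}
The transport, the force, the friction and the noise all depend on the distribution. The corresponding $N$-particle energies on $\R^{Nd}$ are
$$V_i^N(x^1,\dots,x^N):=\sum_jU_i(x^j)+\frac1{2N}\sum_{j,k}G_i(x^j-x^k).$$
\begin{enumerate}
\item[$(C_1)$] $U_i,G_i\in C^2(\R^d)$ have Hessians bounded by $K$, and $G_i$ is even. The symmetric matrix $a(\nu)$ is $\W_2$-Lipschitz in $\nu$, and $K^{-1}\le a(\nu)\le K$.
\item[$(C_2)$] For $i=1,2$ and all large $N$, $\e^{-V_i^N}$ is integrable and its normalization $\mu_i^N$ satisfies $\Ent(\cdot|\mu_i^N)\le KI(\cdot|\mu_i^N)$.
\end{enumerate}
Under $(C_1)$, second moments are locally bounded in time. The usual fixed point argument then shows that \eqref{MV} is well-posed in $\mathscr P_2$, and that $P_t^*\nu:=\nu_t$ is $\W_2$-continuous in $\nu=\nu_0$.

For $\nu\in\mathscr P_2$ with density $f$, define the free energy and the Fisher information by
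\begin{align*}
\mathcal F(\nu)&:=\int f\log f+\sum_{i=1}^2\nu^{(i)}\big(U_i+\tfrac12G_i*\nu^{(i)}\big),\\
\mathcal I(\nu)&:=\nu\big(|\nn\log f+\nn V^\nu|^2\big).
\end{align*}
Both are $\infty$ if $\nu$ has no density. The next result needs no smallness of the Lipschitz constant of $a$.

\begin{thm}\label{T4}
Assume $(C_1)$ and $(C_2)$. Then $\mathcal F$ has a unique minimizer $\bar\mu$ in $\mathscr P_2$, and $\bar\mu$ is $P_t^*$-invariant. There exist $c,\lambda>0$, depending only on $K$, such that for all $\nu\in\mathscr P_2$ and $t\ge0$,
\begin{gather*}
\W_2(P_t^*\nu,\bar\mu)^2\le c\,\e^{-\lambda t}\{\mathcal F(\nu)-\mathcal F(\bar\mu)\},\\
\Ent(P_t^*\nu|\bar\mu)+\mathcal F(P_t^*\nu)-\mathcal F(\bar\mu)\le c\,\e^{-\lambda t}\mathcal I(\nu).
\end{gather*}
\end{thm}

\begin{proof}
We pass to the limit in the particle system, as in \cite{GLWZ,GM}. Let $\mu^N:=\mu_1^N\otimes\mu_2^N$, $f_N:=-\frac1N\log\int\e^{-V_1^N-V_2^N}$ and $\mathcal F_*:=\inf\mathcal F$.

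(a) By the law of large numbers,
\begin{equation}\label{LN}
\tfrac1N\Ent(\nu^{\otimes N}|\mu^N)=\mathcal F(\nu)-f_N+o(1),\qquad\tfrac1NI(\nu^{\otimes N}|\mu^N)\to\mathcal I(\nu),
\end{equation}
whenever $\mathcal F(\nu)$, respectively $\mathcal I(\nu)$, is finite. Thus $\limsup f_N\le\mathcal F_*$. Moreover, $(C_2)$ gives
\begin{equation}\label{PL}
\mathcal F(\nu)\le\liminf f_N+K\mathcal I(\nu)\le\mathcal F_*+K\mathcal I(\nu).
\end{equation}
Taking a Gaussian $\nu$ shows that $\mathcal F_*$ is finite.

(b) Let $\nu_t^N$ be the law of the solution to \eqref{E} with $u=0$, $B=\mathrm{Id}$, potentials $V_i^N$ and initial distribution $\nu^{\otimes N}$. As friction we take the deterministic block diagonal matrix with blocks $a(\nu_t)$. Since $\|\nn^2V_1^N\|\le3K$, Theorem \ref{T2} applies uniformly in $N$.

Synchronous coupling and Gronwall's lemma give $\W_2(\nu_t^N,\nu_t^{\otimes N})^2=o(N)$. Hence the mean energy per particle converges, and so does the one-particle marginal in $\W_2$. By superadditivity and lower semicontinuity of $\int f\log f$,
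$$\liminf_{N\to\infty}\big\{\tfrac1N\Ent(\nu_t^N|\mu^N)+f_N\big\}\ge\mathcal F(\nu_t).$$
Together with \eqref{1.2} and \eqref{LN}, this yields
\begin{equation}\label{FD}
\mathcal F(\nu_t)\le\liminf f_N+c\,\e^{-\lambda t}\mathcal I(\nu)\le\mathcal F_*+c\,\e^{-\lambda t}\mathcal I(\nu).
\end{equation}
Letting $t\to\infty$ for a Gaussian $\nu$, we conclude that $f_N\to\mathcal F_*$.

(c) Apply \eqref{M1} to two initial distributions $\nu,\nu'$, and use the triangle inequality through $\mu^N$. Letting $N\to\infty$, we get
$$\W_2(\nu_t,\nu'_{t'})^2\le c\,\e^{-\lambda t}\{\mathcal F(\nu)-\mathcal F_*\}+c\,\e^{-\lambda t'}\{\mathcal F(\nu')-\mathcal F_*\}.$$
So all solutions with finite free energy converge to a common limit $\bar\mu$, and $\W_2(\nu_t,\bar\mu)^2\le c\,\e^{-\lambda t}\{\mathcal F(\nu)-\mathcal F_*\}$. The limit is invariant by the continuity of $P_t^*$. It minimizes $\mathcal F$ by \eqref{FD} and lower semicontinuity. The estimate at $t=0$ shows that there is no other minimizer.

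Finally, varying $\bar\mu$ along convex combinations shows that its density is proportional to $\e^{-V^{\bar\mu}}$. Therefore
\begin{align*}
\Ent(\nu_t|\bar\mu)&=\mathcal F(\nu_t)-\mathcal F_*-\frac12\sum_{i=1}^2\iint G_i(x-x')\,(\nu_t^{(i)}-\bar\mu^{(i)})^{\otimes2}(\d x,\d x')\\
&\le\mathcal F(\nu_t)-\mathcal F_*+K\W_2(\nu_t,\bar\mu)^2.
\end{align*}
Combining this with \eqref{PL} and \eqref{FD} completes the proof.
\end{proof}

We end with an equation which need not be hypoelliptic and in which no parameter is small.

\paragraph{Example 4.1 (Nonlinear kinetic Fokker--Planck equation).}
For $i=1,2$, let
$$U_i=\tfrac12|\cdot|^2+\phi_i,\qquad G_i=\beta_i\e^{-|\cdot|^2},$$
with arbitrary $\phi_i\in C_b^2(\R^d)$ and $\beta_i\ge0$. Let $\gamma$ be a Lipschitz function bounded between two positive constants, and put $a(\nu):=\gamma\big(\nu(|y|^2)^{1/2}\big)\mathrm{Id}$. The density $f_t$ of the solution to \eqref{MV} solves
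$$\partial_tf_t+\<\nn V_2^{f_t},\nn_xf_t\>-\<\nn V_1^{f_t},\nn_yf_t\>=\gamma\big(f_t(|y|^2)^{1/2}\big)\,\div_y\big(\nn_yf_t+f_t\nn V_2^{f_t}\big).$$
One may, for instance, take $\beta_2=0$ and $U_2=0$ near the origin. This is the adaptively restrained kinetic energy studied in \cite{ST}, for which slow particles do not move.

Condition $(C_1)$ is clear. For $(C_2)$ we use the theorem of Chewi, Nitanda and Zhang \cite{CNZ}. It gives a log-Sobolev inequality uniform in $N$ when the energy is $\frac12\rho(|\cdot|^2)$ plus a functional of $\rho$ which is convex along linear interpolations and has a bounded Lipschitz Wasserstein gradient. The functional $\rho(\phi_i+\frac12G_i*\rho)$ has these properties, since $G_i$ is positive definite and $\phi_i,G_i\in C_b^2$.

By Theorem \ref{T4}, the solution therefore converges exponentially to the unique minimizer of $\mathcal F$. The convergence holds in $\W_2$ when $\mathcal F(f_0)<\infty$, and in relative entropy when $\mathcal I(f_0)<\infty$.

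\end{document}
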